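\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Db}{\overline{\mathcal{D}}_n}
\newcommand{\Tb}{\overline{\mathcal{T}}_n}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\title[A majorization form of Suffridge's theorem]{A majorization form of
Suffridge's convolution theorem for polynomials with zeros in the unit disk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Suffridge polynomials, Grace's theorem, majorization}
\subjclass[2020]{30C10, 30C15}

\begin{document}

\begin{abstract}
Suffridge's convolution theorem, as extended by Lamprecht to the unit disk,
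says that a $q$-deformation of the Grace-Szeg\"o convolution preserves a
separation condition on the zeros. We show that this is one case of a
contraction principle: if three polynomials satisfy the condition, then
convolution with the third decreases every convex mean of the argument of the
quotient of the first two. For $q\ne1$ and degree at least three, no other real
projection of the logarithm has this property. It follows that the zeros of a
convolution are more evenly distributed than those of either factor, on every
scale. We also represent the convolution by a doubly stochastic kernel, find
the optimal separation of a convolution in terms of both factors, and give an
explicit bound for it which is asymptotically exact.
\end{abstract}

\maketitle

\section{Introduction}

Grace's apolarity theorem \cite{grace}, in the form which Szeg\"o \cite{szego}
gave it in 1922, locates the zeros of a weighted Hadamard product of two
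polynomials. In the simplest case both factors have their zeros in the closed
unit disk, and then so does the product. In 1976 Suffridge \cite{suf}
discovered a deformation of the weights under which the product respects a
prescribed angular separation of zeros on the unit circle. This gave a second
proof of the P\'olya-Schoenberg conjecture, after that of Ruscheweyh and
Sheil-Small \cite{rs}. Versions for real zeros are due to Lamprecht
\cite{lam12} and to Leake and Ryder \cite{lr}, and in \cite{lam14} Lamprecht
carried the theorem over to polynomials with zeros in the disk.

To state his result, fix $n\ge2$, and write $\D$ for the open unit disk and
$\T$ for its boundary. For $\lambda\in[0,\frac{2\pi}{n})$ let
\[
 Q_\lambda(z)=Q_n(\lambda;z):=\prod_{j=1}^n\bigl(1+e^{i(2j-n-1)\lambda/2}z\bigr)
 =\sum_{k=0}^nC_k(\lambda)z^k .
\]
With $S_\lambda(x):=\frac2\lambda\sin\frac{\lambda x}2$ and $S_0(x):=x$ we have
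\begin{equation}\label{coef}
 C_0(\lambda)=C_n(\lambda)=1,\qquad
 \frac{C_k(\lambda)}{C_{k-1}(\lambda)}=\frac{S_\lambda(n+1-k)}{S_\lambda(k)} .
\end{equation}
The convolution
\[
 \sum_{k=0}^n f_kz^k*_\lambda\sum_{k=0}^n g_kz^k
 :=\sum_{k=0}^n\frac{f_kg_k}{C_k(\lambda)}z^k
\]
has the identity $Q_\lambda$, and $*_0$ is the Grace-Szeg\"o convolution.
Suffridge's classes $\Tb(\lambda)$ and $\mathcal T_n(\lambda)$ consist of the
polynomials of degree $n$ whose zeros lie on $\T$ at mutual angular distances
$\ge\lambda$ and $>\lambda$, respectively. For $\lambda>0$, Lamprecht's class
$\Db(\lambda)$ consists of the polynomials $F$ of degree $n$ with
\begin{equation}\label{def}
 \Im\left(e^{-in\lambda/2}\frac{F(e^{i\lambda/2}z)}{F(e^{-i\lambda/2}z)}\right)>0
 \qquad\text{for } |z|>1 .
\end{equation}
Their zeros lie in $\overline\D$. The class $\mathcal D_n(\lambda)$ is the
union of $\mathcal T_n(\lambda)$ and the set of those $F$ which satisfy
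\eqref{def} for $|z|\ge1$; the latter have their zeros in $\D$. For
$\lambda=0$ these two inequalities are replaced by the conditions that all zeros
lie in $\overline\D$ and in $\D$, respectively. Members of these classes are
taken to be monic from now on.

\begin{theorem}[Suffridge \cite{suf}, Lamprecht \cite{lam14}]\label{old}
Let $\lambda\in[0,\frac{2\pi}n)$ and $F\in\Db(\lambda)$.
\begin{enumerate}
\item If $G\in\mathcal D_n(\lambda)$, then $F*_\lambda G\in\mathcal D_n(\lambda)$.
\item If $\lambda<\mu<\frac{2\pi}n$, then $F*_\lambda Q_\mu\in\Db(\mu)$.
\end{enumerate}
\end{theorem}

In \cite{lam14} it is also shown that the convolution in (b) lies in
$\mathcal D_n(\mu)$, apart from explicitly described exceptions.

\subsection{The main result: convolution contracts arguments}

For a monic polynomial $F$ with zeros $z_1,\dots,z_n\in\overline\D$ put
\[
 L_F(z):=\sum_{j=1}^n\log\Bigl(1-\frac{z_j}z\Bigr),\qquad A_F:=\Im L_F,
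 \qquad |z|\ge1,
\]
with principal logarithms. Then $A_F$ is bounded, harmonic in $|z|>1$, and zero
at $\infty$. By $\log(F_1/F_2)$ and $\arg(F_1/F_2)$ we mean $L_{F_1}-L_{F_2}$
and $A_{F_1}-A_{F_2}$. Let $m$ be normalized arc length on $\T$. For real
functions $u$, $v$ on $\T$ we write $u\prec v$, and say that $v$
\emph{majorizes} $u$, if
\[
 \int_\T\Psi(u)\,dm\le\int_\T\Psi(v)\,dm
 \qquad\text{for every convex }\Psi:\R\to\R .
\]

\begin{theorem}\label{main}
Let $\lambda\in[0,\frac{2\pi}n)$ and let $G$ be monic of degree $n$. Then
$G\in\Db(\lambda)$ if, and only if, for all $F_1,F_2\in\Db(\lambda)$ the
polynomials $F_1*_\lambda G$ and $F_2*_\lambda G$ have their zeros in
$\overline\D$ and satisfy
\begin{equation}\label{maj}
 \arg\frac{F_1*_\lambda G}{F_2*_\lambda G}\ \prec\ \arg\frac{F_1}{F_2}.
\end{equation}
\end{theorem}

Condition \eqref{def} is a bound for the argument of the quotient of two
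rotations of $F$. Theorem \ref{old} therefore uses only the part of \eqref{maj}
in which $F_1$ is a rotation of $F_2$ and suprema are compared. In \eqref{maj}
the two polynomials are unrelated, and the argument may range over an interval
much longer than $2\pi$.

One would like to have \eqref{maj} for the whole logarithm. For $\lambda=0$ it
does hold for $\log|\cdot|$ in place of $\arg$. Indeed, by a theorem of de Bruijn
and Springer \cite{dbs}, convolution with $G\in\Db(0)$ does not increase
$\int\log|P|\,dm$ for any $P$ of degree $\le n$; take $P=F_1-cF_2$ and average
over $\arg c$. For $\lambda>0$ the stronger statement is false, and the argument
is the only admissible projection of the logarithm.

\begin{theorem}\label{only}
Let $n\ge3$, $\lambda\in(0,\frac{2\pi}n)$, and $\eta\in\C$. Then
\[
 \Re\Bigl(\eta\log\frac{F_1*_\lambda G}{F_2*_\lambda G}\Bigr)\prec
 \Re\Bigl(\eta\log\frac{F_1}{F_2}\Bigr)
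 \quad\text{for all}\quad F_1,F_2,G\in\Db(\lambda)
\]
if, and only if, $\Re\eta=0$.
\end{theorem}

For the quotient itself, on the other hand, there is a complex version in
which the numerator is arbitrary.

\begin{theorem}\label{kernel}
Let $\lambda\in[0,\frac{2\pi}n)$ and $F,G\in\Db(\lambda)$, and suppose that $F$
has no zeros on $\T$. There is a function $k(z,x)>0$ of $|z|>1$ and $x\in\T$,
with mean $1$ in $x$ and with mean $1$ on each circle $|z|=r$, such that
\[
 \frac{(P*_\lambda G)(z)}{(F*_\lambda G)(z)}=\int_\T k(z,x)\frac{P(x)}{F(x)}\,dm(x)
 \qquad\text{for every polynomial $P$ of degree }\le n .
\]
\end{theorem}

By Jensen's inequality, every convex mean of the left side on a circle
$|z|=r>1$ is at most the corresponding mean of $P/F$ on $\T$. This is a
polynomial form of the convex hull lemma of Ruscheweyh and Sheil-Small \cite{rs},
and it resembles Biane's Markov kernel for free convolution \cite{biane}.

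The closest results to \eqref{maj} known to us concern undeformed finite free
convolutions of polynomials with real zeros. There Fujie \cite{fujie} proved
monotonicity of the Kolmogorov and L\'evy distances, and Hashemi and Hyun
\cite{hh} proved contraction of a Wasserstein distance by means of the Jacobian
of the zeros, which had been studied in \cite{gss}.

\subsection{The distribution of the zeros of a convolution}

For $F$ as above, let $\omega_F$ be the sum of the harmonic measures of $\D$
with poles at $z_1,\dots,z_n$, a zero on $\T$ contributing a point mass. Put
\[
 N_F^s(e^{it}):=\omega_F\bigl(\{e^{i\theta}:t<\theta<t+s\}\bigr),\qquad 0\le s<2\pi,
\]
and let $\delta(F)\in[0,\frac{2\pi}n]$ be the largest $s$ with $N_F^s\le1$
everywhere. If the zeros lie on $\T$, then $\delta(F)$ is the least angle
between them. The following elementary observation gives a description of the
kind asked for in \cite[Problem 1]{lam14}.

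\begin{lemma}\label{desc}
Let $\lambda\in[0,\frac{2\pi}n)$ and let $F$ have all its $n$ zeros in
$\overline\D$. Then $F\in\Db(\lambda)$ if, and only if, $\delta(F)\ge\lambda$,
and $F\in\mathcal D_n(\lambda)$ if, and only if, $\delta(F)>\lambda$.
\end{lemma}

We write $H\preceq F$ if $N_H^s\prec N_F^s$ for all $s\in(0,2\pi)$. This says
that the zeros of $H$ are more evenly spread than those of $F$ on every scale,
and it implies $\delta(H)\ge\delta(F)$.

\begin{corollary}\label{even}
Let $0\le\lambda\le\mu\le\nu<\frac{2\pi}n$ and $E:=Q_\mu*_\lambda Q_\nu$. If
$F\in\Db(\mu)$ and $G\in\Db(\nu)$, then
\[
 F*_\lambda G\preceq F,\qquad F*_\lambda G\preceq G,\qquad F*_\lambda G\preceq E .
\]
In particular, $\kappa:=\delta(E)$ is the largest number for which
$\Db(\mu)*_\lambda\Db(\nu)\subseteq\Db(\kappa)$.
\end{corollary}

By Lemma \ref{desc} this contains both parts of Theorem \ref{old}. The last
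sentence alone could also be derived from Theorem \ref{old}, by the
factorization \eqref{factor} below. The role of $E$ parallels that of uniform
distributions in Rogozin's inequality \cite{rog}.

If $F$ has the zeros $e^{i\theta_j}$, where $\theta_j\le\theta_{j+1}$ and
$\theta_{j+n}=\theta_j+2\pi$, then
\[
 2\pi\int(N_F^s-k)_+\,dm=\sum_{j=1}^n\bigl(s-(\theta_{j+k}-\theta_j)\bigr)_+,
 \qquad 1\le k<n .
\]
Hence, for $F,G\in\Tb(\lambda)$, the whole vector of gaps
$(\theta_{j+k}-\theta_j)_j$ of $F*_\lambda G$ is majorized by that of $F$, for
every $k$. Suffridge's theorem concerns the smallest entry for $k=1$.

The hypothesis $\lambda\le\mu$ cannot be dropped. If $\mu<\lambda\le\nu$, then
$C_1(\mu)>C_1(\lambda)$, so the coefficient of $z$ in the $*_\nu$-powers of $E$
is unbounded, and $E\notin\Db(\nu)$.

The optimal constant $\kappa$ can be estimated in closed form.

\begin{theorem}\label{explicit}
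Let $0\le\lambda\le\mu\le\nu$ and $0<\nu<\frac{2\pi}{n+1}$. Put
$h:=\frac{n+1}2$ and $\sigma:=S_\mu S_\nu/S_\lambda$.
\begin{enumerate}
\item The equation $\sigma(y-h)=\sigma(y+h)$ has exactly one solution $y$ in
$(h,\frac{2\pi}\nu-h)$, and $\kappa\ge\pi/y\ge\nu$.
\item If $n\to\infty$ while $n\lambda$, $n\mu$, and $n\nu<2\pi$ stay fixed, then
$\kappa y\to\pi$.
\end{enumerate}
\end{theorem}

For example, let $\lambda=0$ and $\mu=\nu$. Then $\sigma$ has its maximum at
$2.331\ldots/\mu$, a point which exceeds $y-h$, and so
$\kappa>\pi\mu/(2.332+h\mu)$. When $n\mu$ is small, the Grace-Szeg\"o
convolution of two members of $\Db(\mu)$ thus has separation at least
$1.34\mu$, where Theorem \ref{old} gives $\mu$.

For fixed $n$ the bound $\pi/y$ is in general not attained, and it does not cover
$\nu\ge\frac{2\pi}{n+1}$. We have not been able to settle the following
question. Nor do we treat the problem, raised in \cite{lam14}, of passing to
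arbitrary circular domains.

\begin{problem}
Does Theorem \ref{explicit}(a) hold with $h=\frac n2$, for all
$\nu<\frac{2\pi}n$?
\end{problem}

\section{Preliminaries}

The $t$-derivative of $2\arg(1-z_je^{-it})+t$ is the Poisson kernel with pole
$z_j$, or $2\pi$ times a point mass if $z_j\in\T$. Hence, for all but finitely
many $e^{it}$,
\begin{equation}\label{count}
 \pi N_F^s(e^{it})=\frac{ns}2+A_F(e^{i(t+s)})-A_F(e^{it}).
\end{equation}

\begin{proof}[Proof of Lemma \ref{desc}]
For $\lambda>0$ the quotient in \eqref{def} has the argument
\[
 v(z)=\frac{n\lambda}2+A_F(e^{i\lambda/2}z)-A_F(e^{-i\lambda/2}z).
\]
This function is bounded and harmonic, $0<v(\infty)<\pi$, and its boundary values
are a rotation of $\pi N_F^\lambda\ge0$. So \eqref{def} holds if, and only if,
$N_F^\lambda\le1$ almost everywhere. The set where $N_F^\lambda>1$ is open, and
the first assertion follows; for $\lambda=0$ it is trivial.

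If $\delta(F)>0$ and one zero lies on $\T$, then all zeros do, as one sees from
short arcs around that zero. If all zeros lie in $\D$, then $\omega_F$ has a
positive continuous density, and $\delta(F)>\lambda$ means
$\max N_F^\lambda<1$. This gives the second assertion.
\end{proof}

Let $X$ be the set of $\theta\in\R^n$ with $\theta_{j+1}-\theta_j\ge\lambda$ for
$1\le j\le n$, where $\theta_{n+1}:=\theta_1+2\pi$. It is convex and closed under
coordinatewise minima. The polynomials $F_\theta:=\prod_j(z-e^{i\theta_j})$,
$\theta\in X$, make up $\Tb(\lambda)$.

The next lemma is a form of the invariance of interspersion on which
Lamprecht's approach to Suffridge's theorem is based (cf.\ \cite{lam11,lam12}).
We need it for $G$ with zeros in the disk, and give a direct proof.

\begin{lemma}\label{key}
Let $G\in\Db(\lambda)$ and $F\in\Tb(\lambda)$, and let $x$ be a zero of $F$. Then
$F*_\lambda G$ has no zeros in $|z|>1$, and there
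\[
 \Re\frac{\bigl(\frac{z+x}{z-x}F\bigr)*_\lambda G}{F*_\lambda G}>0 .
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the compact set of polynomials $P=\prod_{j=1}^{n-1}(z-e^{ip_j})$
with $p_{j+1}-p_j\ge\lambda$ and $p_{n-1}-p_1\le2\pi-2\lambda$. It contains
$F/(z-x)$. We claim that
\begin{equation}\label{nv}
 ((z-\zeta)P)*_\lambda G\ne0\qquad\text{for } |z|>1,\ |\zeta|\le1,\ P\in\Pi .
\end{equation}
This proves the lemma: take $\zeta=x$ for the first assertion, and for the second
note that
\[
 \frac{z-\zeta}{z-x}=\frac{x-\zeta}{2x}\Bigl(\frac{z+x}{z-x}+\frac{x+\zeta}{x-\zeta}\Bigr),
\]
where $\frac{x+\zeta}{x-\zeta}$ runs through the closed right half-plane. For
$\lambda=0$, \eqref{nv} is the Grace-Szeg\"o theorem, so let $\lambda>0$.

Call $P$ a \emph{string} if all $p_{j+1}-p_j$ equal $\lambda$. We have
\begin{equation}\label{shift}
 Q_\lambda(e^{\pm i\lambda/2}z)=(1+e^{\pm in\lambda/2}z)\,Q_{n-1}(\lambda;z).
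\end{equation}
So $e^{-in\lambda/2}Q_\lambda(e^{i\lambda/2}z)-cQ_\lambda(e^{-i\lambda/2}z)$ is a
multiple of $(z-\zeta)Q_{n-1}(\lambda;z)$, where $\zeta$ is a M\"obius function
of $c$ with $|\zeta|=|c-e^{-in\lambda/2}|/|c-e^{in\lambda/2}|$. The closed lower
half-plane, with $\infty$, corresponds to $|\zeta|\le1$. Thus \eqref{def} for $G$
gives \eqref{nv} for $Q_{n-1}(\lambda;z)$ and, by rotation, for all strings.

Suppose that \eqref{nv} fails. By compactness there is a zero $z_0$ of largest
modulus among all zeros of the monic polynomials in \eqref{nv}, and $|z_0|>1$.
Put
\[
 \ell(R):=(R*_\lambda G)(z_0),\qquad W(P):=|\ell(zP)|^2-|\ell(P)|^2 .
\]
At points $w$ with $|w|>|z_0|$ we have $|((zP)*_\lambda G)(w)|>|(P*_\lambda G)(w)|$.
Hence $W\ge0$ on $\Pi$. Moreover, $W$ vanishes somewhere on $\Pi$, but not at a
string.

Choose $P$ with $W(P)=0$ and $p_{n-1}-p_1$ minimal, and an index $l\le n-2$ with
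$p_{l+1}-p_l>\lambda$. There is a real $\beta$ such that
$R:=(z-e^{i\beta})P$ satisfies $\ell(R)=0$. We may take $\beta$ in
$[p_{n-1}+\lambda-2\pi,\,p_1-\lambda+2\pi]$, since this interval has length at
least $2\pi$. Assume $\beta>p_l$; otherwise $\beta<p_{l+1}$ and we use the mirror
image of the following construction. For small $\epsilon>0$ let
\[
 \theta:=(p_1+\epsilon,\dots,p_l+\epsilon,\ p_{l+1},\dots,p_{n-1},\
 p_1+2\pi-\lambda+\epsilon)\in X .
\]
Let $r_1\le\dots\le r_n$ be the numbers $p_1,\dots,p_{n-1},\beta$, and
$r_{n+1}:=r_1+2\pi$. Then $r_j\le\theta_j\le r_{j+1}$ for all $j$, with strict
inequalities for $j=n$. Consequently
$\prod_j\sin\frac{t-r_j}2\big/\sin\frac{t-\theta_j}2$ has a non-negative residue
at each $\theta_j$, and a positive one at $\theta_n$. With $x_j:=e^{i\theta_j}$
and $P_j:=F_\theta/(z-x_j)\in\Pi$, its partial fraction expansion shows that a
non-zero multiple of $R$ equals
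\[
 icF_\theta+\sum_{j=1}^nc_j(z+x_j)P_j,\qquad c\in\R,\quad c_j\ge0,\quad c_n>0 .
\]
Apply $\ell$, multiply by $\overline{\ell(F_\theta)}$, and take real parts. Since
$F_\theta=(z-x_j)P_j$ for each $j$, we obtain $\sum_jc_jW(P_j)=0$. Therefore
$W(P_n)=0$. But $\theta_{n-1}-\theta_1<p_{n-1}-p_1$, contrary to the choice of
$P$.
\end{proof}

We pass from the circle to the disk by averaging, as in Aleksandrov's
disintegration theorem (cf.\ \cite{cmr}). The pencil $F-e^{iu}F^*$, where
$F^*(z):=z^n\overline{F(1/\overline z)}$, is the one used in \cite{lam14}.
Suppose that $F\in\Db(\lambda)$ has its zeros in $\D$. Then
\[
 \phi(t):=nt+2A_F(e^{it})
\]
is a strictly increasing argument of $F/F^*$ on $\T$. We have
$\phi(t+2\pi)=\phi(t)+2\pi n$ and, by \eqref{count} and Lemma \ref{desc},
$\phi(t+\lambda)\le\phi(t)+2\pi$. Hence
$\theta(u):=(\phi^{-1}(u+2\pi j))_{j=1}^n$ lies in $X$ for all $u\in\R$, and
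\begin{equation}\label{pencil}
 F-e^{iu}F^*=\bigl(1-e^{iu}\overline{F(0)}\bigr)F_{\theta(u)} .
\end{equation}

\begin{lemma}\label{average}
Let $F$ be as just described, and let $G\in\Db(\lambda)$. Then, in $|z|>1$,
\[
 |F^**_\lambda G|<|F*_\lambda G|\qquad\text{and}\qquad
 A_{F*_\lambda G}=\frac1{2\pi}\int_0^{2\pi}A_{F_{\theta(u)}*_\lambda G}\,du .
\]
\end{lemma}

\begin{proof}
By \eqref{pencil} and Lemma \ref{key} the two moduli never agree in $|z|>1$.
Their quotient tends to $|F(0)|<1$ at $\infty$, which gives the inequality. Now
\[
 L_{F_{\theta(u)}*_\lambda G}=L_{F*_\lambda G}
 +\log\Bigl(1-e^{iu}\frac{F^**_\lambda G}{F*_\lambda G}\Bigr)
 -\log\bigl(1-e^{iu}\overline{F(0)}\bigr),
\]
and the last two terms have mean zero in $u$.
\end{proof}

For Theorem \ref{explicit} we need a criterion which produces members of
Suffridge's classes from analytic functions in a strip.

\begin{lemma}\label{strip}
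Let $\alpha\in(0,\frac{2\pi}n)$, $y:=\pi/\alpha$, and $x_k:=k-\frac{n+1}2$. Let
$d$ be analytic and of polynomial growth in the strip $|\Re x|\le y$, odd, and
real on the real axis. Put $e_k:=d(x_1)+\dots+d(x_k)$, $e_0:=0$. If $\Re d\ge0$
on the line $\Re x=y$, then
\[
 \sum_{k=0}^nC_k(\alpha)\exp(e_k)z^k\in\Tb(\alpha).
\]
\end{lemma}

\begin{proof}
Replacing $d(x)$ by $d(x)+\epsilon x$ and passing to the limit, we may assume
$\Re d>0$ on the line. Let $G_\tau:=\sum_kC_k(\alpha)\exp(\tau e_k)z^k$. Then
$G_1$ is the $N$th $*_\alpha$-power of $G_{1/N}$, and $G_1(0)=1$. By Theorem
\ref{old}(a) it suffices to show that $G_\tau\in\mathcal T_n(\alpha)$ for small
$\tau>0$.

As $e_k=e_{n-k}$, the function $p(t,\tau):=e^{-int/2}G_\tau(e^{it})$ is real. For
$\tau=0$ its zeros are simple, and its $n-1$ gaps of length $\alpha$ have the end
points $t_j\pm\frac\alpha2$, where $t_j:=\pi+(j-\frac n2)\alpha$, $1\le j<n$. The
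remaining gap is longer. We show that each short gap grows at a positive rate.

Fix $j$. Write $Q_{n-1}(\alpha;z)=\sum_{k=1}^nc_kz^{k-1}$, and put
\[
 \Lambda(f):=\sum_{k=1}^nc_kf(x_k)e^{ix_kt_j},\qquad
 \psi_\pm:=\frac{t_j}2\pm\frac{n\alpha}4 .
\]
Then $\Lambda(1)=0$. By \eqref{shift}, at the points $(t_j\pm\frac\alpha2,0)$,
\[
 \partial_tp=2i\Lambda(x)\cos\psi_\pm,\qquad
 \partial_\tau p=M\cos\psi_\pm+i\Lambda(d)\sin\psi_\pm,
\]
where $M=\sum_kc_k(e_k+e_{k-1})e^{ix_kt_j}$. The zeros move with velocity
$-\partial_\tau p/\partial_tp$, so the $j$th gap grows at the rate
\[
 \frac{\tan\psi_--\tan\psi_+}2\,\frac{\Lambda(d)}{\Lambda(x)}
 =\frac12\Bigl(\cot\frac{j\alpha}2+\cot\frac{(n-j)\alpha}2\Bigr)
 \frac{\Lambda(d)}{\Lambda(x)} .
\]
The sum of cotangents is positive because $n\alpha<2\pi$. Now consider
\[
 g(x):=e^{i(j-n/2)\alpha x}\Big/\prod_{k=1}^n\sin\frac{\alpha(x-x_k)}2 .
\]
This function has period $2y$ and decays exponentially as $|\Im x|\to\infty$. Its
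poles in the strip are the $x_k$. By \eqref{coef} with $n-1$ in place of $n$, the
residues are $c_ke^{ix_kt_j}$, up to a common factor. Further, $g(y+it)$ is a
constant multiple of
\[
 \rho(t):=e^{-(j-n/2)\alpha t}\Big/\prod_{k=1}^n\cos\frac{\alpha(it-x_k)}2,
\]
which is positive, since the $x_k$ are symmetric about $0$. By the residue
theorem, $\Lambda(f)$ is a constant multiple of
$\int_\R(f(y+it)-f(-y+it))\rho(t)\,dt$. Therefore
\[
 \frac{\Lambda(d)}{\Lambda(x)}
 =\frac{\int_\R\Re d(y+it)\,\rho(t)\,dt}{y\int_\R\rho(t)\,dt}>0 .\qedhere
\]
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{main}]
If $G$ has the stated property, take $F_1(z)=e^{-in\lambda}Q_\lambda(e^{i\lambda}z)$
and $F_2=Q_\lambda$. Then \eqref{count} gives
$N_G^\lambda\prec N_{Q_\lambda}^\lambda\le1$, and $G\in\Db(\lambda)$ by Lemma
\ref{desc}.

Conversely, let $G\in\Db(\lambda)$. For $\theta\in X$ and $|z|>1$ put
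\[
 U_\theta(z):=A_{F_\theta*_\lambda G}(z)-\frac12\sum_{j=1}^n\theta_j .
\]
With $x=e^{i\theta_j}$ we have
$\partial F_\theta/\partial\theta_j=-\frac i2\bigl(\frac{z+x}{z-x}-1\bigr)F_\theta$.
Thus $\partial U_\theta/\partial\theta_j$ is $-\frac12$ times the real part in
Lemma \ref{key}, and $U_\theta$ decreases in each $\theta_j$. Its mean on a circle
$|z|=r>1$ is $-\frac12\sum\theta_j$. Following Crandall and Tartar \cite{ct}, let
$\theta,\theta'\in X$ and let $\theta''\in X$ be their coordinatewise minimum.
Then $U_{\theta''}\ge\max(U_\theta,U_{\theta'})$, and so
\begin{equation}\label{ct}
 \int(U_\theta-U_{\theta'})_+(rz)\,dm(z)
 \le\int(U_{\theta''}-U_{\theta'})(rz)\,dm(z)
 =\frac12\sum_{j=1}^n(\theta_j'-\theta_j)_+ .
\end{equation}

Next suppose that $F_1,F_2\in\Db(\lambda)$ have their zeros in $\D$. By Lemma
\ref{average}, $H_k:=F_k*_\lambda G$ has its zeros in $\overline\D$. Let $\phi_1$,
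$\phi_2$ be the corresponding functions $\phi$. Fix $c\in\R$ and put
\[
 \theta_j(u):=\phi_1^{-1}(u+2\pi j),\qquad
 \theta_j'(u):=\phi_2^{-1}(u-2c+2\pi j).
\]
The region $\{(t,v):\phi_2(t)+2c<v<\phi_1(t)\}$ is invariant under translation by
$(2\pi,2\pi n)$. Computing the area of one period by horizontal and by vertical
sections, we find
\begin{equation}\label{area}
 \begin{split}
 \frac1{2\pi}\int_0^{2\pi}\frac12\sum_{j=1}^n\bigl(\theta_j'(u)-\theta_j(u)\bigr)_+du
 &=\frac1{4\pi}\int_0^{2\pi}(\phi_1-\phi_2-2c)_+\,dt\\
 &=\int(A_{F_1}-A_{F_2}-c)_+\,dm .
 \end{split}
\end{equation}
The same holds for the negative parts. Hence it also holds with the subscripts
$+$ omitted, and then the right side equals $-c$. Together with Lemma
\ref{average} this gives
\[
 A_{H_1}-A_{H_2}-c=\frac1{2\pi}\int_0^{2\pi}\bigl(U_{\theta(u)}-U_{\theta'(u)}\bigr)\,du .
\]
Take positive parts, integrate over $|z|=r$, apply \eqref{ct} and \eqref{area},
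and let $r\to1$. We obtain
\begin{equation}\label{hinge}
 \int(A_{H_1}-A_{H_2}-c)_+\,dm\le\int(A_{F_1}-A_{F_2}-c)_+\,dm .
\end{equation}

For general $F_1,F_2\in\Db(\lambda)$, apply this to $r^{-n}F_k(rz)$, $r>1$. These
polynomials belong to $\Db(\lambda)$ and have their zeros in $\D$, and their
convolutions with $G$ are $r^{-n}H_k(rz)$. Letting $r\to1$, we see that the zeros
of $H_k$ lie in $\overline\D$ and, by bounded convergence, that \eqref{hinge}
persists. Both arguments in \eqref{maj} are bounded and have mean zero, so
\eqref{hinge} for all $c$ is equivalent to \eqref{maj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{only}]
If $\Re\eta=0$, this is Theorem \ref{main}. Otherwise we may assume $\Re\eta>0$,
since $F_1$ and $F_2$ can be interchanged. We derive a contradiction from the
asserted majorization.

Let $G_\tau$ be the monic multiple of
$Q_\lambda(z)-\tau e^{-in\lambda/2}Q_\lambda(e^{i\lambda}z)$. It shares $n-1$
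zeros with $Q_\lambda$. The last zero moves with angular velocity
$p(t+\lambda)/p'(t)$, where $p(t)=e^{-int/2}Q_\lambda(e^{it})$ and $t$ is the
initial point of the long gap. This velocity is positive, so
$G_\tau\in\Tb(\lambda)$ for small $\tau>0$.

Let $F_1,F_2\in\Tb(\lambda)$ have the zeros with arguments
\[
 0,\ \lambda,\ 2\pi-(n-2)\lambda,\ \dots,\ 2\pi-\lambda
 \qquad\text{and}\qquad
 0,\ \lambda+\epsilon,\ \dots,\ (n-1)\lambda+\epsilon,
\]
respectively. Here $\epsilon>0$ is small and such that $1$ is the only common
zero. The function $u:=\log(F_1/F_2)$ is analytic near $1$, and its imaginary part
is constant on $\T$ near $1$. Each zero $e^{i\theta}\ne1$ of $F_1$ contributes
$-\frac12\cot\frac\theta2$ to $\partial_tu(e^{it})$ at $t=0$, and each such zero
of $F_2$ contributes $\frac12\cot\frac\theta2$. For $\epsilon=0$ the last $n-2$
arguments for $F_1$ exceed those for $F_2$ by $2\pi-n\lambda$. So this
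derivative is positive for small $\epsilon$.

On each circle $|z|=r>1$ we have
\[
 \log\frac{F_1*_\lambda G_\tau}{F_2*_\lambda G_\tau}=u+\tau g+O(\tau^2),\qquad
 g(z):=e^{-in\lambda/2}\Bigl(\frac{F_2(e^{i\lambda}z)}{F_2(z)}
 -\frac{F_1(e^{i\lambda}z)}{F_1(z)}\Bigr).
\]
Apply the asserted majorization to $r^{-n}F_k(rz)$ with $\Psi(x)=(x-c)_+$, where
$c:=\Re(\eta u(1))$, and differentiate at $\tau=0$. This yields
\begin{equation}\label{wrong}
 \int_{Z_r}\Re\bigl(\eta g(re^{it})\bigr)\,dt\le0,\qquad
 Z_r:=\{t\bmod2\pi:\Re(\eta u(re^{it}))>c\}.
\end{equation}

The function $g$ is real on $\T$, vanishes at $\infty$, and has at most simple
poles at the zeros $x$ of $F_1F_2$. Hence $g(re^{it})=\partial_t\Gamma(re^{it})$,
where $\Gamma(z)=\sum_x\gamma_x\log(1-x/z)$ with real $\gamma_x$. Since
$F_1(e^{i\lambda})=0$, we have $\gamma_1=p_2(\lambda)/p_2'(0)$, where
$p_2(t)=e^{-int/2}F_2(e^{it})$. As $p_2$ has no zeros in $(0,\lambda]$, it follows
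that $\gamma_1>0$.

The number of arcs in $Z_r$ is bounded, because $\partial_t\Re(\eta u(re^{it}))$
is a quotient of trigonometric polynomials of bounded degree. As $r\to1$, the end
points of these arcs stay away from the zeros $x\ne1$, at which $\Re(\eta u)$
becomes infinite. Near $1$ the function $\Re(\eta u)$ is strictly increasing in
$t$. So there is exactly one end point $z_r$ near $1$; it is the initial point of
its arc, and $z_r\to1$. The integral in \eqref{wrong} therefore equals
$-\gamma_1\Re\eta\,\log|z_r-1|+O(1)$, which tends to $+\infty$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
For $x\in\overline\D$ the polynomial $F^x:=F-\frac{F(x)}{F^*(x)}F^*$ vanishes at
$x$. Put
\[
 K(z,x):=\frac{\bigl(\frac{z+x}{z-x}F^x\bigr)*_\lambda G}{F^x*_\lambda G},\qquad
 k:=\Re K .
\]
By Lemma \ref{average} the denominator has no zeros for $|z|>1$, $|x|\le1$. So $K$
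is analytic in $x\in\overline\D$ and in $|z|>1$, and $K(z,0)=K(\infty,x)=1$. This
gives the two mean values. For $x\in\T$ we have $k>0$ by \eqref{pencil} and Lemma
\ref{key}.

It remains to verify the formula at a fixed $z$. Both sides are continuous under
small perturbations of $F$, and the computation below does not use the positivity
of $k$. We may therefore assume that the zeros $a$ of $F$ are simple and
non-zero. Let $P_\infty$ be the coefficient of $z^n$ in $P$. On $\T$ the function
$\overline KP/F$ agrees with a function of $x$ analytic in $|x|\ge1$, so its mean
is $P_\infty$. The mean of $KP/F$ is computed by residues. Thus
\[
 \int_\T k(z,x)\frac{P(x)}{F(x)}\,dm(x)
 =\frac12\Bigl(P_\infty+\frac{P(0)}{F(0)}+\sum_a\frac{P(a)}{aF'(a)}K(z,a)\Bigr).
\]
On the other hand, by partial fractions,
\[
 P=\frac12\Bigl(P_\infty+\frac{P(0)}{F(0)}
 +\sum_a\frac{P(a)}{aF'(a)}\,\frac{z+a}{z-a}\Bigr)F .
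\]
Convolve with $G$, divide by $F*_\lambda G$, and note that $F^a=F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{even}]
Theorem \ref{main} with $F_1(z)=e^{-ins}F(e^{is}z)$ and $F_2=F$, together with
\eqref{count}, shows that $F*_\alpha G\preceq F$ whenever $F,G\in\Db(\alpha)$. The
classes decrease as $\alpha$ grows, by Lemma \ref{desc}. This gives the first two
relations, and also $E\preceq Q_\nu$, so that $E\in\Db(\nu)$. Hence
$G*_\nu E\preceq E$, and in particular $G*_\nu E\in\Db(\mu)$. Comparing
coefficients, we get
\begin{equation}\label{factor}
 F*_\lambda G=F*_\mu(G*_\nu E),
\end{equation}
and thus $F*_\lambda G\preceq G*_\nu E\preceq E$. The choice $F=Q_\mu$, $G=Q_\nu$
shows that $\kappa$ is optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}(a)]
We have $(\log S_\alpha)''=-S_\alpha^{-2}$, and $S_\alpha(x)$ decreases in
$\alpha$ as long as $0\le\alpha x<2\pi$. Hence the even function
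$S_\mu/S_\lambda$ is log-concave, and therefore non-increasing, on
$[0,\frac{2\pi}\nu)$. It follows that $(\log\sigma)''<0$ on $(0,\frac{2\pi}\nu)$,
and that $\sigma$ tends to $0$ at both ends. So $\sigma(y+h)/\sigma(y-h)$
decreases strictly from $\infty$ to $0$ on $(h,\frac{2\pi}\nu-h)$. At $\pi/\nu$ it
is at most $1$. Thus the solution $y$ exists and is unique, and
$\alpha:=\pi/y$ satisfies $\nu\le\alpha<\frac{2\pi}{n+1}$.

The even function $w:=\sigma/S_\alpha$ has neither zeros nor poles in
$|\Re x|<2y$, and $w(0)=1$. Hence
\[
 d(x):=\log w(x-h)-\log w(x+h)
\]
is analytic and of at most linear growth in $|\Re x|\le y$, odd, and real on the
real axis. By \eqref{coef}, the polynomial attached to $d$ in Lemma \ref{strip} is
$E$. It remains to show that $\Re d(y+it)\ge0$.

For $0\le\beta\le\alpha$ we have
$|S_\beta(x+it)|^2=S_\beta(x)^2+|S_\beta(it)|^2$, and so
\[
 R_\beta(t):=\left|\frac{S_\beta(y+h+it)}{S_\beta(y-h+it)}\right|^2
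 =1+a_\beta b_\beta(t),
\]
where
\[
 a_\beta:=\frac{S_\beta(2y)S_\beta(2h)}{S_\beta(y-h)^2}\ge0,\qquad
 b_\beta(t):=\Bigl(1+\frac{|S_\beta(it)|^2}{S_\beta(y-h)^2}\Bigr)^{-1}.
\]
Here $a_\alpha=0$, and $b_\beta(t)\in(0,1]$ decreases in $\beta$. The equation for
$y$ says that $(1+a_\mu)(1+a_\nu)=1+a_\lambda$. Therefore
\[
 R_\mu R_\nu\le(1+a_\mu b_\lambda)(1+a_\nu b_\lambda)
 \le1+(a_\mu+a_\nu+a_\mu a_\nu)b_\lambda=R_\lambda .
\]
Since $2\Re d(y+it)=\log\bigl(R_\lambda/(R_\mu R_\nu)\bigr)$, Lemma \ref{strip}
gives $E\in\Tb(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}(b)]
The odd function $s(\xi):=\sigma(n\xi)/n$ does not depend on $n$. As in (a), the
function $\varrho(Y):=s(Y-\frac12)/s(Y+\frac12)$ increases, with positive
derivative, from $0$ to $1$ on an interval $[\frac12,Y_0]$, and $y/n\to Y_0$. By
(a) it suffices to show that $\limsup n\kappa\le\pi/Y_0$.

Write $E=\sum E_kz^k$ and $\xi_n(z):=zE'(z)/(nE(z))$. The zeros of $E$ lie on
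$\T$, so $\Re\xi_n<\frac12$ in $\D$, and $\xi_n(0)=0$. For $z>0$, the number
$\xi_n(z)$ is the mean of $k/n$ with respect to the positive weights $E_kz^k$.
The quotients of consecutive weights are
\[
 \frac{E_kz^k}{E_{k-1}z^{k-1}}=z\,\frac{s\bigl(1-\frac{k-1}n\bigr)}{s\bigl(\frac kn\bigr)} .
\]
The function $\chi(\xi):=s(\xi)/s(1-\xi)$ is positive on $(0,1)$, tends to
$\infty$ at $1$, and has a simple zero at $0$. For small $z>0$ it therefore
crosses the level $z$ exactly once. The weights decay geometrically away from the
crossing point, and so $\xi_n(z)$ tends to that point. By Vitali's theorem
$\xi_n$ converges in $\D$ to an analytic function $\xi$, which near $0$ is the
inverse of $\chi$.

Since $\chi(\frac12-Y)=-\varrho(Y)$, we have $\frac12-\xi(-r)=\varrho^{-1}(r)$ for
small $r>0$, and by analyticity for all $r\in(0,1)$. Let $\mathsf P$ be the
Poisson kernel with pole $-r$, normalized to have mean $1$. The zeros $x_j$ of $E$
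are the initial points of disjoint arcs of length $\kappa$, and hence
\[
 \frac12-\xi_n(-r)=\frac1{2n}\sum_{j=1}^n\mathsf P(x_j)
 \le\frac1{2n}\Bigl(\frac{2\pi}\kappa+\operatorname{Var}\mathsf P\Bigr),
\]
where $\operatorname{Var}$ denotes the total variation on $\T$. Thus
$\limsup n\kappa\le\pi/\varrho^{-1}(r)$. Letting $r\to1$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{biane} P. Biane, \emph{Processes with free increments}, Math. Z.
\textbf{227} (1998), 143--174.

\bibitem{dbs} N. G. de Bruijn and T. A. Springer, \emph{On the zeros of
composition-polynomials}, Indag. Math. \textbf{9} (1947), 406--414.

\bibitem{cmr} J. A. Cima, A. L. Matheson, and W. T. Ross, \emph{The Cauchy
transform}, Amer. Math. Soc., Providence, 2006.

\bibitem{ct} M. G. Crandall and L. Tartar, \emph{Some relations between
nonexpansive and order preserving mappings}, Proc. Amer. Math. Soc. \textbf{78}
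(1980), 385--390.

\bibitem{fujie} K. Fujie, \emph{Regularity and convergence properties of finite
free convolutions}, arXiv:2505.15575.

\bibitem{gss} J. Garza-Vargas, N. Srivastava, and Z. Stier, \emph{Finite free
information inequalities}, arXiv:2602.15822.

\bibitem{grace} J. H. Grace, \emph{The zeros of a polynomial}, Proc. Cambridge
Philos. Soc. \textbf{11} (1902), 352--357.

\bibitem{hh} B. Hashemi and J. Hyun, \emph{When finite free curves split},
arXiv:2609.10367.

\bibitem{lam11} M. Lamprecht, \emph{An extension of Suffridge's convolution
theorem}, Comput. Methods Funct. Theory \textbf{11} (2011).

\bibitem{lam12} M. Lamprecht, \emph{Suffridge's convolution theorem for
polynomials and entire functions having only real zeros}, Adv. Math. \textbf{288}
(2016); arXiv:1210.1102.

\bibitem{lam14} M. Lamprecht, \emph{Suffridge's convolution theorem for
polynomials with zeros in the unit disk}, arXiv:1405.3682.

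\bibitem{lr} J. Leake and N. Ryder, \emph{Connecting the $q$-multiplicative
convolution and the finite difference convolution}, Adv. Math. \textbf{374}
(2020); arXiv:1712.02499.

\bibitem{rog} B. A. Rogozin, \emph{An estimate for the maximum of the convolution
of bounded densities}, Theory Probab. Appl. \textbf{32} (1987), 48--56.

\bibitem{rs} St. Ruscheweyh and T. Sheil-Small, \emph{Hadamard products of
schlicht functions and the P\'olya-Schoenberg conjecture}, Comment. Math. Helv.
\textbf{48} (1973), 119--135.

\bibitem{suf} T. J. Suffridge, \emph{Starlike functions as limits of
polynomials}, Advances in complex function theory, Lecture Notes in Math. 505,
Springer, Berlin, 1976, 164--203.

\bibitem{szego} G. Szeg\"o, \emph{Bemerkungen zu einem Satz von J. H. Grace
\"uber die Wurzeln algebraischer Gleichungen}, Math. Z. \textbf{13} (1922),
28--55.

\end{thebibliography}

\end{document}
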